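\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\bigO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Multi-critical unitary ensembles with H\"older potentials:\\
universality at interior zeros of any real order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the double scaling limit of the eigenvalue correlation kernel of the ensemble
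$Z_{n,N}^{-1}|\det M|^{2\alpha}e^{-N\Tr V(M)}dM$, $\alpha>-1/2$, when the equilibrium density
behaves like $a_\pm|x|^\kappa$ as $x\to0\pm$. The exponent $\kappa$ is any positive real number.
The confining potential $V$ is only locally H\"older continuous, and nothing is assumed about
the equilibrium measure away from the origin. The limit is the reproducing kernel of an
intersection of two Hardy spaces. For a quadratic zero it is the general Painlev\'e II kernel,
which Claeys, Kuijlaars and Vanlessen obtained for real analytic $V$ without other singular
points. We also show that the result fails for potentials that are merely continuous.
The proof uses normal families and a $\bar\partial$-estimate in place of steepest descent.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Unitary ensembles and equilibrium measures}

Let $\alpha>-1/2$, and let $V:\R\to\R$ be continuous with
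\begin{equation}\label{growth}
 V(x)/\log|x|\to+\infty,\qquad\text{as }|x|\to\infty.
\end{equation}
Under the probability measure $Z_{n,N}^{-1}|\det M|^{2\alpha}e^{-N\Tr V(M)}dM$ on $n\times n$
Hermitian matrices, the eigenvalues form a determinantal process. Its kernel is
\begin{equation}\label{kernel}
 K_{n,N}(x,y)=|xy|^\alpha e^{-\frac N2(V(x)+V(y))}\sum_{j=0}^{n-1}p_{j,N}(x)p_{j,N}(y),
\end{equation}
where the polynomials $p_{j,N}$ are orthonormal for $|x|^{2\alpha}e^{-NV(x)}dx$, see \cite{Deift}.

For a signed measure $\sigma$ we write $U_\sigma(z)=\int\log|z-y|\,d\sigma(y)$. The global
distribution of the eigenvalues as $n,N\to\infty$, $n/N\to1$, is the equilibrium measure $\mu_V$.
This is the compactly supported probability measure for which, with some constant $\ell$,
\begin{equation}\label{EL}
 2U_{\mu_V}+\ell\le V\quad\text{on }\R,\qquad\text{with equality on }S=\supp\mu_V.
\end{equation}
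We let $S^*\supset S$ be the compact set of all points of equality in \eqref{EL}, and $\psi_V$
the density of $\mu_V$ where it exists. Where $\psi_V$ is positive, the local limit for $\alpha=0$
is the sine kernel. This is known for analytic $V$ \cite{DKMVZ} and under much weaker smoothness
conditions \cite{LL,PS}.

\subsection{Multi-critical case}

Suppose now that $\psi_V$ vanishes at the origin, and that the origin is an interior point of $S$.
For a quadratic zero and $\alpha=0$, a limiting kernel related to the Painlev\'e II equation was
found by Bleher and Its \cite{BI} for quartic $V$, and by Claeys and Kuijlaars \cite{CK} for real
analytic $V$. Our starting point is the main theorem of Claeys, Kuijlaars and Vanlessen
\cite{CKV}, which covers all $\alpha>-1/2$. It assumes that $V$ is real analytic, that the zero is
quadratic, and that there is no other singular point. The last condition means that $S^*=S$, that
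$\psi_V$ has no other interior zero, and that $\psi_V$ vanishes like a square root at each endpoint.
The limit is a kernel $K^{crit,\alpha}(u,v;s)$ associated with the Hastings--McLeod solution of
$q''=sq+2q^3-\alpha$.

Two kinds of extension are known. Shcherbina \cite{Sh} removed analyticity for a quadratic zero
and $\alpha=0$. She assumes that $V$ is even, that $S$ is one interval with no other singular
point, and that $V^{(6)}\in L^2$ near $S$; she remarks that five derivatives suffice.
For zeros of even order $2k$, the Painlev\'e II hierarchy was predicted in \cite{BE}, see also
\cite{MC}. For analytic $V$, local parametrices at such zeros go back to \cite{DKMVZ}, see also
the discussion in \cite{CKLW}. Atkin \cite{At} obtained the double scaling limits for potentials
with rational derivative and $\alpha\ge0$, under assumptions on the scaling of the spectral curve.

We treat all real orders of vanishing, including asymmetric zeros, and we assume only H\"older
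continuity of $V$. We know of no earlier limit theorem in these ensembles for interior zeros whose
order is not an even integer. Even for the quadratic zero, we know of none for potentials of
such low regularity or for arbitrary supports.

\subsection{The limiting kernels}

By a \emph{profile} we mean a function of the form
\begin{equation}\label{profile}
 \rho(u)=a_\pm|u|^\kappa+P(u),\qquad\text{for }\pm u\ge0,
\end{equation}
where $\kappa,a_+,a_->0$ and $P$ is a real polynomial of degree less than $\kappa$. A profile may
take negative values. Put $\theta(u)=\pi\int_0^u\rho(t)\,dt$. Let $H^2_\pm\subset L^2(\R)$ be the
Hardy spaces of the half-planes $\C_\pm$, and let $L^2_\alpha=L^2(\R,|u|^{2\alpha}du)$, with norm
$\|\cdot\|$. Using principal branches, we define
\begin{equation}\label{space}
 \HH_{\rho,\alpha}=\bigl\{f:\ (u+i)^\alpha e^{i\theta}f\in H^2_+
 \ \text{ and }\ (u-i)^\alpha e^{-i\theta}f\in H^2_-\bigr\}.
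\end{equation}
For $\alpha=0$ and a positive constant $\rho$, the same formula would give a Paley--Wiener space,
whose reproducing kernel is the sine kernel.

\begin{theorem}\label{thm:space}
Let $\rho$ be a profile and $\alpha>-1/2$.
\begin{itemize}
\item[\rm(1)] $\HH_{\rho,\alpha}$ is a closed subspace of $L^2_\alpha$ consisting of continuous
functions. It has a real continuous reproducing kernel $k_{\rho,\alpha}$, which is positive on
the diagonal. For fixed $\alpha$, different profiles give different spaces. We put
\[
 K^{\rho,\alpha}(u,v)=|uv|^\alpha k_{\rho,\alpha}(u,v).
\]
\item[\rm(2)] If $\rho$ is a polynomial, then the Riemann--Hilbert (RH) problem of Section
{\rm\ref{sec:RH}} has a unique solution $\Psi$. Let $(\Phi_1,\Phi_2)^T$ be its first column,
continued analytically from the upper sector to $\R\setminus\{0\}$. Then
\begin{equation}\label{KPhi}
 K^{\rho,\alpha}(u,v)=e^{\frac{\pi i\alpha}2(\sgn u+\sgn v)}\,
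 \frac{\Phi_2(u)\Phi_1(v)-\Phi_1(u)\Phi_2(v)}{2\pi i(u-v)}.
\end{equation}
In particular, $K^{\rho,\alpha}(u,v)=K^{crit,\alpha}(u,v;s)$ for $\rho(u)=(4u^2+s)/\pi$.
\end{itemize}
\end{theorem}

For even polynomials $\rho$, this RH problem belongs to the Painlev\'e II hierarchy, see
\cite{CCG,CIK}. Its solvability is known for the quadratic profile \cite{CKV} and for $\alpha\ge0$
\cite{At}. The purpose of part (2) is to identify the known kernels with those of \eqref{space}.

\subsection{Main result}

If a compact set $E\subset\R$ contains a neighborhood of $0$, we write $w_E(0)$ for the density
at $0$ of its equilibrium measure without external field. This number is positive.

\begin{theorem}\label{thm:main}
Let $V$ be locally H\"older continuous on $\R$ and satisfy \eqref{growth}. Assume that $\mu_V$ has
a density near the origin and that, for some $\kappa,a_+,a_->0$,
\begin{equation}\label{zero}
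 \psi_V(x)=(a_\pm+o(1))|x|^\kappa,\qquad\text{as }x\to0\pm.
\end{equation}
Then there are constants $0<w_>\le w_<$, depending only on $V$, with the following property.
Let $\alpha>-1/2$ and $c>0$, and let $n,N\to\infty$ with
$n^{\kappa/(\kappa+1)}(n/N-1)\to L\in\R$. Put
\begin{equation}\label{mainprofile}
 \rho(u)=\frac{a_\pm|u|^\kappa}{c^{\kappa+1}}+\frac{Lw}c\quad\text{for }\pm u\ge0,\qquad
 w=\begin{cases}w_>,&\text{if }L\ge0,\\ w_<,&\text{if }L<0.\end{cases}
\end{equation}
Then
\begin{equation}\label{mainlimit}
 \lim_{n,N\to\infty}\frac1{cn^{1/(\kappa+1)}}
 K_{n,N}\Bigl(\frac u{cn^{1/(\kappa+1)}},\frac v{cn^{1/(\kappa+1)}}\Bigr)=K^{\rho,\alpha}(u,v).
\end{equation}
After division by $|uv|^\alpha$, the convergence is uniform on compact subsets of $\R^2$.

The constants satisfy $w_>=w_{S^*}(0)$ and $w_<\ge w_S(0)$. We have $w_<=w_S(0)$ if all but
finitely many points of $S$ have a neighborhood on which $\mu_V$ dominates a positive multiple of
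Lebesgue measure.
\end{theorem}

\begin{remark}
Let $V$ be real analytic. Then $S$ is a finite union of intervals, $\psi_V$ is continuous with
finitely many zeros on $S$, and $S^*\setminus S$ is finite \cite{DKM,DKMVZ}. Hence
$w_>=w_<=w_S(0)$. If $\psi_V(x)\sim ax^{2k}$, the choice $c=(\pi a/4^k)^{1/(2k+1)}$ gives
\[
 \theta(u)=\frac{4^k}{2k+1}u^{2k+1}+su,\qquad s=\frac{\pi Lw_S(0)}c.
\]
For $k=1$ these are the constants of \cite[Theorem 1.2]{CKV}. So we recover that theorem, now
with any other singular points allowed.
\end{remark}

\begin{remark}
All values of $\kappa$ and $a_\pm$ occur. Take a compactly supported probability measure $\mu$
with a bounded density satisfying \eqref{zero}, and a compact set $E\supset\supp\mu$. Then
$V=2U_\mu+\dist(\cdot,E)$ is locally H\"older, $\mu_V=\mu$, and $S^*=E$. If the density has jumps
accumulating at $0$, then $V$ is not Lipschitz in any neighborhood of $0$. If $E\setminus S$
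contains an interval, then $w_E(0)<w_S(0)$ by Hopf's lemma. In that case the constant $w$ in
\eqref{mainprofile} does depend on the sign of $L$, which never happens for analytic $V$.
\end{remark}

\subsection{Varying potentials and sharpness}

Theorem \ref{thm:main} will be deduced from a criterion for potentials that depend on $n$.
Following an idea of \cite{CK}, we state it for signed equilibrium measures.

\begin{theorem}\label{thm:general}
Let $\alpha>-1/2$, $0<\beta<1$, $0<\delta<A$, $B>1$, and $n^{-B}\le\eps_n\le n^{-1/B}$.
Let the $V_n$ be continuous functions, each satisfying \eqref{growth}, which form a bounded
sequence in $C^\beta([-A-2,A+2])$. Let $\nu_n$ be signed measures of total mass one on $[-A,A]$,
with $U_{\nu_n}$ continuous on $\C$. Assume the following for large $n$.
\begin{itemize}
\item[\rm(i)] For some $\ell_n$ we have $2U_{\nu_n}+\ell_n\le V_n$ on $\R$, with equality on
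$\supp\nu_n\cup[-\delta,\delta]$.
\item[\rm(ii)] $\nu_n$ is nonnegative outside $(-\delta,\delta)$ and has a density $\psi_n$ on
$(-\delta,\delta)$. The functions $\rho_n(u)=n\eps_n\psi_n(\eps_nu)$ converge locally uniformly to
a profile $\rho$.
\item[\rm(iii)] There are $C,m,R_0>0$ such that $|\rho_n(u)|\le C(1+|u|)^m$ for
$|u|<\delta/\eps_n$, and $\rho_n(u)\ge0$ for $R_0\le|u|<\delta/\eps_n$.
\end{itemize}
Let $K_n$ be the kernel \eqref{kernel} with $N=n$ and $V=V_n$. Then
\[
 |uv|^{-\alpha}\eps_nK_n(\eps_nu,\eps_nv)\to k_{\rho,\alpha}(u,v),
\]
uniformly on compact subsets of $\R^2$. Here $n$ may be restricted to a subsequence.
\end{theorem}

\begin{remark}
Every profile arises in this way. Take
$\psi_n(x)=(n\eps_n)^{-1}\rho(x/\eps_n)\sqrt{1-x^2}$ on $[-1,1]$, with
$\eps_n\asymp n^{-1/(\kappa+1)}$ chosen to give mass one, and $V_n=2U_{\nu_n}+\dist(\cdot,[-1,1])$.
\end{remark}

The H\"older condition cannot be replaced by continuity, even if this is done only away from the
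origin.

\begin{theorem}\label{thm:sharp}
There is a continuous $V$ satisfying \eqref{growth}, real analytic on $(-1,1)$ and with
$\psi_V(x)=\frac34x^2$ there, for which \eqref{mainlimit} fails with $\alpha=0$ and $N=n$.
\end{theorem}

Our method gives no rate of convergence, and we do not extend the results of \cite{CKV} on
recurrence coefficients.

\subsection{Outline of the rest of the paper}

Section \ref{sec:space} studies the spaces \eqref{space} and proves Theorem \ref{thm:space}.
These spaces are kernels of Toeplitz operators, of the kind studied by Makarov and Poltoratski
\cite{MP}. In Section \ref{sec:asymptotic} we prove Theorem \ref{thm:general} by showing that the
rescaled spaces of weighted polynomials converge to $\HH_{\rho,\alpha}$. One half of this is a
normal family argument. The use of normal families and de Branges spaces for universality is due to
Lubinsky and Levin \cite{LL,Lu}; see \cite{ELW} for recent results on fixed measures. The other
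half corrects a cut-off function by H\"ormander's estimate. This device is standard for Bergman
kernels and random normal matrices, see for example \cite{AHM,AS}. Sections \ref{sec:main} and
\ref{sec:sharp} contain the proofs of Theorems \ref{thm:main} and \ref{thm:sharp}.

Throughout, $D(z,r)$ is an open disk, $D_r=D(0,r)$, $dA$ is area measure, and
$F^*(\zeta)=\overline{F(\bar\zeta)}$. The Green function of $\C\setminus E$ with pole at infinity
is $g_E$.

\section{The limiting spaces and the proof of Theorem \ref{thm:space}}\label{sec:space}

We fix $\rho$ and $\alpha$ and write $\HH=\HH_{\rho,\alpha}$.

\subsection{Entire functions}\label{sec:entire}

There is a function $\xi$, analytic in $\C_+$ and continuous up to $\R$, with $\Im\xi=-\theta$ on
$\R$. To get it, add to $-i\pi\int_0^\zeta P$ a term $b\zeta^{\kappa+1}$ with $b\in\C$ if
$\kappa\notin\mathbb N$, or a term $\zeta^{\kappa+1}(b_1\log\zeta+ib_2)$ with $b_1,b_2\in\R$ if
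$\kappa\in\mathbb N$. In both cases the two half-lines give two independent real linear equations
for the coefficients. For polynomial $\rho$ the result is $\xi=-i\theta$. Put $\phi=\Re\xi$, and
extend $\phi$ to $\C$ by $\phi(\bar\zeta)=\phi(\zeta)$.

For $f\in\HH$, let $h_\pm=(u\pm i)^\alpha e^{\pm i\theta}f\in H^2_\pm$, and define
\begin{equation}\label{defF}
 F=(\zeta+i)^{-\alpha}e^{\xi}h_+\quad\text{in }\C_+,\qquad
 F=(\zeta-i)^{-\alpha}e^{\xi^*}h_-\quad\text{in }\C_-.
\end{equation}
Both expressions have boundary values $e^\phi f$ in $L^2_{loc}(\R)$. So $F$ is entire by Morera's
theorem, and $f=e^{-\phi}F$ is continuous. We will use repeatedly that
\begin{equation}\label{area}
 \int_{D_R\cap\C_\pm}|h|^2dA\le R\|h\|_{L^2(\R)}^2,\qquad\text{for }h\in H^2_\pm.
\end{equation}

The space $\HH$ is complete for the norm $\|f\|_*=\|(1+u^2)^{\alpha/2}f\|_{L^2(\R)}$. By
\eqref{area} and the mean value inequality,
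\begin{equation}\label{eval}
 \sup_{D_R}|F|\le C_R\|f\|_*.
\end{equation}
Since $|u|^{2\alpha}$ is locally integrable, this gives $\|f\|\le C\|f\|_*$. Splitting the integral
at $|u|=\eta<1$, we also get $\|f\|_*^2\le C\eta\|f\|_*^2+C_\eta\|f\|^2$. Taking $\eta$ small shows
that the two norms are equivalent on $\HH$. Thus $\HH$ is closed in $L^2_\alpha$.

The space is invariant under complex conjugation, so it has an orthonormal basis of real functions
$e^{-\phi}E_j$ with $E_j$ entire. By \eqref{eval}, the sum $\sum E_j(\zeta)E_j(v)$ is entire in
both variables, and
\begin{equation}\label{ksum}
 k_{\rho,\alpha}(u,v)=e^{-\phi(u)-\phi(v)}\sum_jE_j(u)E_j(v)
\end{equation}
is a real continuous reproducing kernel.

\subsection{A dense set of decaying functions}

Put $\vartheta(u)=\theta(u)+\alpha\arg(u+i)$. For $\eta\ge0$ define
\[
 X_\eta=e^{i(\vartheta-\eta u)}H^2_+,\qquad Y_\eta=e^{-i(\vartheta-\eta u)}H^2_-.
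\]
By the Paley--Wiener theorem these spaces increase strictly with $\eta$, and their intersections
over $\eta>0$ are $X_0$ and $Y_0$. The function $\rho-\eta/\pi$ is again a profile, and in
$L^2(\R)$ we have
\begin{equation}\label{perp}
 (1+u^2)^{\alpha/2}\,\HH_{\rho-\eta/\pi,\alpha}=(X_\eta+Y_\eta)^\perp.
\end{equation}
The next lemma uses the classical link between angles of Hardy spaces and Hankel operators, see
\cite{Peller}.

\begin{lemma}\label{lem:angle}
For every $\eta\ge0$, the sum $X_\eta+Y_\eta$ is direct and closed.
\end{lemma}

\begin{proof}
After a change of profile we may take $\eta=0$. Let $\Pi_-$ be the orthogonal projection onto
$H^2_-$. For bounded $\sigma$, define $\mathsf A_\sigma:H^2_+\to H^2_-$ by
$\mathsf A_\sigma h=\Pi_-(\sigma h)$. The cosine of the angle between $X_0$ and $Y_0$ is the norm
of $\mathsf A=\mathsf A_{e^{2i\vartheta}}$, so we have to show that $\|\mathsf A\|<1$.

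We first prove that $\mathsf A$ is compact. For compactly supported $\sigma$, the Fourier
transform turns $\mathsf A_\sigma$ into the operator on $L^2(0,\infty)$ with kernel $a(x+y)$, where
$a(\lambda)=\frac1{2\pi}\int\sigma(u)e^{i\lambda u}du$. This operator is Hilbert--Schmidt if
$\sigma$ is smooth. By uniform approximation it is compact if $\sigma$ is continuous.

Take a smooth dyadic partition of unity $1=\sum_{j\ge0}\chi_j$, with $\chi_j(u)=\chi(2^{-j}u)$ for
$j\ge1$ and $\chi\in C_c^\infty(\R\setminus\{0\})$. Let $\sigma_j=\chi_je^{2i\vartheta}$, with
corresponding functions $a_j$. Then $\mathsf A=\sum\mathsf A_{\sigma_j}$ strongly, and each term is
compact. For $\lambda\ge0$ and large $|u|$, the function $\Lambda=2\vartheta'+\lambda$ satisfies
\[
 \Lambda\ge1+\lambda,\qquad|\Lambda'|\le C|u|^{-1}\Lambda,\qquad|\Lambda''|\le C|u|^{-2}\Lambda,
\]
by \eqref{profile}. For large $j$, two integrations by parts give
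$|a_j(\lambda)|\le C2^{-j}(1+\lambda)^{-2}$. So $\mathsf A_{\sigma_j}$ has Hilbert--Schmidt norm
$\bigO(2^{-j})$. The series converges in norm, and $\mathsf A$ is compact.

Suppose that $\|\mathsf A\|=1$. The norm is attained, so $e^{2i\vartheta}h\in H^2_-$ for some
nonzero $h\in H^2_+$. For $0\le\lambda\le2$ we then have $e^{i\lambda u}h\in H^2_+$ and
$e^{2i(\vartheta-u)}e^{i\lambda u}h\in H^2_-$. Thus $\mathsf A_{e^{2i(\vartheta-u)}}$ is isometric
on the infinite-dimensional span of the functions $e^{i\lambda u}h$. But it is compact, by the
first part of the proof for the profile $\rho-1/\pi$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:dense}
For every $M>0$, the functions $f=e^{-\phi}F\in\HH$ with
\begin{equation}\label{decay}
 \int_\C|F|^2e^{-2\phi}(1+|\zeta|)^{2M}dA<\infty
\end{equation}
are dense in $\HH$.
\end{proposition}

\begin{proof}
Suppose that a function lies in $X_\eta+Y_\eta$ for all $\eta\in(0,1]$. Its decomposition in
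$X_1+Y_1$ is unique, so the two components do not depend on $\eta$ and belong to $X_0$ and $Y_0$.
Hence $\bigcap_{\eta>0}(X_\eta+Y_\eta)=X_0+Y_0$. All these sums are closed. By \eqref{perp}, the
union of the spaces $\HH_{\rho-\eta/\pi,\alpha}$, $\eta>0$, is therefore dense in $\HH$.

Let $f\in\HH_{\rho-\eta/\pi,\alpha}$. Then $h_\pm\in e^{\pm i\eta\zeta}H^2_\pm$, so
$\int_{\C_\pm}|h_\pm|^2e^{\eta|\Im\zeta|}dA<\infty$. Fix an integer $l\ge M+1$. For
$0<\tau\le\eta/(2l)$, the function $s_\tau(\zeta)=(\sin(\tau\zeta)/(\tau\zeta))^l$ satisfies
\[
 |s_\tau(\zeta)|^2\le C_\tau(1+|\zeta|)^{-2l}e^{\eta|\Im\zeta|}.
\]
Also $|F|^2e^{-2\phi}\le(1+|\zeta|)|h_\pm|^2$ in $\C_\pm$, by \eqref{defF}. So $s_\tau f$ belongs
to $\HH$ and satisfies \eqref{decay}. As $\tau\to0$ it tends to $f$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}(1)]
After Section \ref{sec:entire}, two claims remain. By Lemma \ref{lem:angle}, $X_0+Y_0$ is closed
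and strictly smaller than $X_1+Y_1$. So $\HH\ne\{0\}$. If $f\in\HH$ vanishes at a real point
$u_0$, then $f/(u-u_0)\in\HH$ by \eqref{defF}. After finitely many divisions we reach an element
that does not vanish at $u_0$. Hence $k_{\rho,\alpha}(u_0,u_0)>0$.

Next let $\HH=\HH_{\tilde\rho,\alpha}$ for a second profile $\tilde\rho$. Take a nonzero $f\in\HH$
and factor $h_+=\Theta h$, with $\Theta$ inner and $h$ outer. Then $\overline\Theta f\in\HH$ by
\eqref{space}, and so $e^{i(\tilde\theta-\theta)}h\in H^2_+$. As $h$ is outer,
$e^{i(\tilde\theta-\theta)}$ is inner. By symmetry its conjugate is inner too. It is therefore
constant, and $\tilde\rho=\rho$.
\end{proof}

\subsection{RH problem for polynomial profiles}\label{sec:RH}

Let $\rho$ be a polynomial, necessarily of even degree $2k$. Then $\phi=0$ on $\R$, so $\HH$
consists of entire functions. With $\omega=\pi/(4k+2)$, let $\Gamma_1,\dots,\Gamma_4$ be the rays
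with arguments $\omega$, $\pi-\omega$, $-\pi+\omega$, $-\omega$, oriented away from $0$. Let
$\Omega_\pm$ be the sector between these rays that contains $\pm i$, and let
$\sigma_3=\operatorname{diag}(1,-1)$. For $\theta=\frac43\zeta^3+s\zeta$, the following is the RH
problem of \cite[Section 2.1]{CKV}.

\subsubsection*{RH problem for $\Psi$:}
\begin{itemize}
\item[(a)] $\Psi:\C\setminus\bigcup_j\Gamma_j\to\C^{2\times2}$ is analytic.
\item[(b)] On $\Gamma_j\setminus\{0\}$, $\Psi$ has continuous boundary values with
$\Psi_+=\Psi_-J_j$, where
\[
 J_1=\begin{pmatrix}1&0\\e^{-\pi i\alpha}&1\end{pmatrix},\
 J_2=\begin{pmatrix}1&0\\-e^{\pi i\alpha}&1\end{pmatrix},\
 J_3=\begin{pmatrix}1&e^{-\pi i\alpha}\\0&1\end{pmatrix},\
 J_4=\begin{pmatrix}1&-e^{\pi i\alpha}\\0&1\end{pmatrix}.
\]
\item[(c)] $\Psi(\zeta)e^{i\theta(\zeta)\sigma_3}=I+\bigO(1/\zeta)$ as $\zeta\to\infty$.
\item[(d)] As $\zeta\to0$, $\Psi=\bigO(|\zeta|^{-|\alpha|})$. The first column in $\Omega_+$ and
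the second column in $\Omega_-$ are $\bigO(|\zeta|^\alpha)$.
\end{itemize}

Let a row vector $r$ satisfy (a) and (b), and let $r^\pm$ be its analytic continuation from
$\Omega_\pm$ to $\C_\pm$. We associate with $r$ the pair
\begin{equation}\label{pair}
 (F,W)=\begin{cases}
 \bigl((-i\zeta)^{-\alpha}r_1^+,\ (-i\zeta)^{\alpha}r_2^+\bigr),&\text{in }\C_+,\\[1ex]
 \bigl((i\zeta)^{-\alpha}r_2^-,\ -(i\zeta)^{\alpha}r_1^-\bigr),&\text{in }\C_-.
 \end{cases}
\end{equation}
We have $r^+=r^-J_4J_1$ on $(0,\infty)$ and $r^+=r^-J_3^{-1}J_2^{-1}$ on $(-\infty,0)$.
Multiplying out shows that these relations are equivalent to
\[
 F_+=F_-,\qquad W_+-W_-=|u|^{2\alpha}F,\qquad\text{on }\R\setminus\{0\}.
\]
The function
\[
 \mathcal C(\zeta)=\frac{e^{\zeta^2}}{2\pi i}\int_\R\frac{|t|^{2\alpha}e^{-t^2}}{t-\zeta}\,dt
\]
has jump $|u|^{2\alpha}$ and is $\bigO(|\zeta|^{\alpha-|\alpha|})$ at the origin. Condition (d)
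holds if and only if $F$ and $W-\mathcal CF$ are entire. Indeed, under (d) these functions have at
most a pole at $0$ and are $o(1/\zeta)$ in $\Omega_+$, because $\alpha>-1/2$. The converse follows
directly from \eqref{pair}. In particular, the pairs $(1,\mathcal C)$ and $(0,1)$ give the rows of
a matrix $\Psi^0$ with determinant one. The solutions of (a), (b), (d) are exactly the left
multiples of $\Psi^0$ by entire matrices.

The function $e^{\pm2i\theta}$ is bounded in $\C_\pm\setminus\Omega_\pm$. So if
$re^{i\theta\sigma_3}=\bigO(|\zeta|^{-l})$ at infinity, then
\begin{equation}\label{FWbounds}
 F=\bigO\bigl(|\zeta|^{-l-\alpha}|e^{\mp i\theta}|\bigr),\qquad
 W=\bigO\bigl(|\zeta|^{-l+\alpha}|e^{\pm i\theta}|\bigr),\qquad\text{as }\zeta\to\infty\text{ in }\C_\pm.
\end{equation}

Suppose that \eqref{FWbounds} holds with $l=1$ and that $F$ is entire. Then $F\in\HH$. For
$G\in\HH$ we have $|GW|\le C|h_\pm|/|\zeta|$ near infinity, with $h_\pm\in H^2_\pm$. By
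\eqref{area}, there are radii tending to infinity for which the integrals of $|h_\pm|^2$ over the
semicircles stay bounded. The integrals of $GW$ over these semicircles tend to zero, by the
Cauchy--Schwarz inequality. Closing the contours, we get
\begin{equation}\label{residue}
 \int_\R GF|u|^{2\alpha}du=\int_\R G(W_+-W_-)\,du=2\pi i\sum\operatorname{Res}(GW).
\end{equation}
Here, for later use, we allow $W$ to have finitely many poles off the real line.

\begin{proof}[Proof of Theorem \ref{thm:space}(2)]
\emph{Uniqueness.} Let a row $r$ satisfy (a), (b), (d) and $re^{i\theta\sigma_3}=\bigO(1/\zeta)$.
Then \eqref{residue} with $G=F^*$ gives $F=0$. So $W$ is entire, and \eqref{FWbounds} shows that
$(1+u^2)^{-\alpha/2}W\in X_0\cap Y_0$. By Lemma \ref{lem:angle}, $W=0$, and hence $r=0$.

\emph{Existence.} Multiply the off-diagonal entries of the matrices
$e^{-i\theta\sigma_3}J_je^{i\theta\sigma_3}$ by a smooth cut-off that is $0$ for $|\zeta|\le R-1$
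and $1$ for $|\zeta|\ge R$. For large $R$ these are the jumps of a small norm RH problem
\cite{Deift}. Its solution, multiplied on the right by $e^{-i\theta\sigma_3}$, is a matrix
$\Psi^\infty$ with determinant one that satisfies (a)--(c) for $|\zeta|>R$. Thus
$T=\Psi^\infty(\Psi^0)^{-1}$ is analytic for $|\zeta|>R$, with determinant one.

By Birkhoff's factorization theorem \cite{CG}, $T=T_\infty\zeta^{j\sigma_3}T_0$. Here $j\ge0$ is an
integer, $T_0$ is entire and invertible, and $T_\infty$ is analytic and invertible for
$R<|\zeta|\le\infty$. So $T_0\Psi^0=\zeta^{-j\sigma_3}T_\infty^{-1}\Psi^\infty$. If $j\ge1$, the
first row of this invertible matrix would vanish by the uniqueness argument. Hence $j=0$, and
$\Psi=T_\infty(\infty)T_0\Psi^0$ is a solution. By Liouville's theorem, $\det\Psi=1$.

\emph{The kernel.} Let $(F_1,W_1)$ and $(F_2,W_2)$ correspond to the rows of $\Psi$. They satisfy
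\eqref{FWbounds} with $l=0$, and $F_1W_2-F_2W_1=1$. For $v\in\C_+$ put
\[
 F(\zeta)=\frac{F_1(v)F_2(\zeta)-F_2(v)F_1(\zeta)}{2\pi i(\zeta-v)},\qquad
 W(\zeta)=\frac{F_1(v)W_2(\zeta)-F_2(v)W_1(\zeta)}{2\pi i(\zeta-v)}.
\]
This pair satisfies \eqref{FWbounds} with $l=1$, and $W$ has residue $1/(2\pi i)$ at $v$. So
$F\in\HH$, and \eqref{residue} gives $\int GF|u|^{2\alpha}du=G(v)$ for all $G\in\HH$. Therefore
$F(\zeta)=\sum E_j(\zeta)E_j(v)$. By continuity this also holds for real $v$. Now \eqref{KPhi}
follows from \eqref{ksum}, since $F_j(u)=|u|^{-\alpha}e^{\frac{\pi i\alpha}2\sgn u}\Phi_j(u)$.
For $\theta=\frac43\zeta^3+s\zeta$, the right-hand side of \eqref{KPhi} is $K^{crit,\alpha}$ by
\cite[Section 2.3]{CKV}.
\end{proof}

\section{Asymptotic analysis of the weighted polynomials}\label{sec:asymptotic}

In this section the assumptions of Theorem \ref{thm:general} are in force, $n$ is large, and
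constants do not depend on $n$. We put
\[
 T_n=\delta/\eps_n,\qquad Q_n(u)=\tfrac n2V_n(\eps_nu),\qquad
 G_n=U_{\nu_n}+\tfrac12\ell_n,\qquad\phi_n(\zeta)=nG_n(\eps_n\zeta).
\]
By (i), $\phi_n\le Q_n$ on $\R$, with equality on $[-T_n,T_n]$ and on $\eps_n^{-1}\supp\nu_n$.
The space
\[
 \HH_n=\{pe^{-Q_n}:\ p\text{ a polynomial of degree at most }n-1\}\subset L^2_\alpha
\]
has the reproducing kernel $k_n(u,v)=|uv|^{-\alpha}\eps_nK_n(\eps_nu,\eps_nv)$.

\subsection{Estimates on the whole line}

The H\"older condition is used only in the next lemma. It ensures that the region away from the
origin costs no more than a power of $n$.

\begin{lemma}\label{lem:global}
Let $r_n=n^{-1/\beta}$. There is a constant $C$ such that
\begin{align}
 &\phi_n(\zeta)\le Q_n(u)+C,&&\text{for }u\in\R,\ |\zeta-u|\le r_n,\label{holder}\\
 &|p(\zeta)|\le n^Ce^{\phi_n(\zeta)}\|pe^{-Q_n}\|,&&\text{for }\zeta\in\C,\ \deg p\le n-1.\label{BW}
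\end{align}
\end{lemma}

\begin{proof}
For \eqref{holder} it is enough to show that
\begin{equation}\label{holder2}
 G_n(z)\le\tfrac12V_n(x)+C|z-x|^\beta,\qquad\text{for }x\in\R,\ |z-x|\le\tfrac12.
\end{equation}
The negative part of $\nu_n$ has mass $\bigO(1/n)$, so the total variation of $\nu_n$ is bounded.
Thus $\nabla G_n$ is uniformly bounded at distance at least $\frac12$ from $[-A,A]$. This gives
\eqref{holder2} for $|x|\ge A+1$.

Let $|x|\le A+1$. The maximum principle gives $G_n\le C+g_{[-A,A]}$. We use this for $|y|>A+2$, and
we use (i) and the H\"older bound for $|y|\le A+2$. The result is
$G_n(y)\le\frac12V_n(x)+C|y-x|^\beta$ for all real $y$. In each half-plane $G_n$ is the Poisson
integral of its boundary values. Since $\beta<1$, the Poisson integral of $|y-x|^\beta$ at $z$ is
at most $C|z-x|^\beta$. This proves \eqref{holder2}.

For $p\ne0$, the function $\log|p|-\phi_n$ is subharmonic off $\eps_n^{-1}\supp\nu_n$ and tends to
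$-\infty$ at infinity. So it attains its maximum over $\C$ at a point $u_0$ of that set. There
$\phi_n(u_0)=Q_n(u_0)$, and \eqref{holder} gives $|p|\le C|p(u_0)|$ on $D(u_0,r_n)$. By Cauchy's
estimate, $|p|\ge\frac12|p(u_0)|$ on an interval $|u-u_0|\le c_0r_n$, with $c_0>0$ fixed. On this
interval $Q_n\le Q_n(u_0)+C$. Its measure with respect to $|u|^{2\alpha}du$ is at least $n^{-C}$,
because $|u_0|\le An^B$. Hence $|p(u_0)|e^{-\phi_n(u_0)}\le n^C\|pe^{-Q_n}\|$, which is \eqref{BW}.
\end{proof}

\begin{lemma}\label{lem:trace}
There are $C,m_1>0$ such that, for all $u\in\R$ and all $q$ analytic in $D(u,1)$,
\[
 |q(u)|^2e^{-2Q_n(u)}\le C(1+|u|)^{2m_1}\int_{D(u,1)}|q|^2e^{-2\phi_n}dA.
\]
\end{lemma}

\begin{proof}
For $|u|\ge T_n/2$, apply the mean value inequality on $D(u,r_n)$ and use \eqref{holder}. This gives
the estimate with the factor $Cr_n^{-2}$. That factor is bounded by a fixed power of $|u|$, since
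$T_n\ge\delta n^{1/B}$.

For $|u|<T_n/2$, let $r=(1+|u|)^{-m}$ and
$b(\zeta)=\int_{u-r}^{u+r}\log(|\zeta-t|/r)\rho_n(t)\,dt$. By (iii), $|b|\le C$ on $D(u,r)$. In
this disk $\phi_n-b$ is harmonic, so $|q|^2e^{-2(\phi_n-b)}$ is subharmonic. The mean value
inequality gives the estimate with the factor $Cr^{-2}$.
\end{proof}

\subsection{Comparison near the origin}

Let $\theta_n(u)=\pi\int_0^u\rho_n(t)\,dt$. For $\zeta\in\C_+$ put
$\xi_n(\zeta)=n\int\log(\eps_n\zeta-y)\,d\nu_n(y)+\text{const}$. This function extends continuously
to $(-T_n,T_n)$. We choose the constant so that $\Re\xi_n=\phi_n$, and $\Im\xi_n=-\theta_n$ on
$(-T_n,T_n)$.

\begin{lemma}\label{lem:gauge}
Fix $R>0$. For large $n$ there are analytic functions $\gamma_n=\gamma_n^*$ on $D_R$ such that
$\phi_n-\phi-\Re\gamma_n\to0$ uniformly on $D_R$.
\end{lemma}

\begin{proof}
By (ii), the function
\[
 e_n(\zeta)=\int_{-R}^R\log(\zeta-t)(\rho_n-\rho)(t)\,dt-i\pi\int_0^R(\rho_n-\rho)(t)\,dt
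\]
tends to zero uniformly on $D_R\cap\overline{\C_+}$. On $(-R,R)$ its imaginary part is
$\theta-\theta_n$. So $\gamma_n=\xi_n-\xi-e_n$ is real there, and it extends to $D_R$ by
reflection.
\end{proof}

\subsection{Limits of weighted polynomials}

\begin{proposition}\label{prop:compact}
Let $f_n\in\HH_n$ with $\|f_n\|\le1$, for $n$ in an infinite set. Then a subsequence converges
locally uniformly on $\R$, and weakly in $L^2_\alpha$, to an element of $\HH$.
\end{proposition}

\begin{proof}
Write $f_n=p_ne^{-Q_n}$. For a large integer $l$, independent of $n$, define
\[
 h_n(\zeta)=(\zeta+i)^\alpha\bigl(1-i\zeta/\sqrt{T_n}\bigr)^{-2l}p_n(\zeta)e^{-\xi_n(\zeta)},
 \qquad\text{for }\zeta\in\C_+.
\]
The second factor has modulus at most one and tends to $1$ locally uniformly. For real
$|u|\ge T_n$ its modulus is at most $|u|^{-l}$. By \eqref{BW}, $|p_ne^{-\xi_n}|\le n^C$. Since
$T_n\ge\delta n^{1/B}$, we can fix $l$ so that $h_n\in H^2_+$ and
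\begin{equation}\label{Nn}
 N_n^2:=\|h_n\|^2_{L^2(\R)}\le1+\int_{-T_n}^{T_n}|f_n|^2(1+u^2)^\alpha du.
\end{equation}
Replacing $p_n$ by $p_n^*$ gives a function $\tilde h_n\in H^2_+$ with the same norm.

Take $\gamma_n$ from Lemma \ref{lem:gauge} for the disk $D_{2R}$. On $D_{2R}\cap\C_+$ we have
$|p_ne^{-\gamma_n}|\le C_R|h_n|$ and $|p_n^*e^{-\gamma_n}|\le C_R|\tilde h_n|$. With \eqref{area}
and the mean value inequality, this gives
\begin{equation}\label{normal}
 \sup_{D_R}|p_ne^{-\gamma_n}|\le C_RN_n.
\end{equation}
Moreover $f_n=p_ne^{-\gamma_n}e^{-\phi+o(1)}$ uniformly on $(-R,R)$. In particular
$|f_n|\le CN_n$ on $[-1,1]$. Splitting the integral in \eqref{Nn} at $|u|=\eta$, we find
$N_n^2\le C\eta N_n^2+C_\eta$. So $N_n$ is bounded.

By \eqref{normal}, Montel's theorem and a diagonal argument, a subsequence of $f_n$ converges
locally uniformly to a function $f$. Being bounded in $L^2_\alpha$, it also converges weakly.
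Along this subsequence
\[
 h_n\to(u+i)^\alpha e^{i\theta}f,\qquad\tilde h_n\to(u+i)^\alpha e^{i\theta}\bar f,
\]
locally uniformly on $\R$, and hence weakly in $L^2(\R)$. Both limits lie in $H^2_+$, which means
that $f\in\HH$.
\end{proof}

\subsection{Approximation by weighted polynomials}

We use the following case of H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}. If $\Phi$ is
subharmonic on $\C$ and $g\in L^2(e^{-\Phi}dA)$, then $\bar\partial v=g$ has a solution with
\begin{equation}\label{Hormander}
 \int_\C|v|^2e^{-\Phi}(1+|\zeta|^2)^{-2}dA\le\int_\C|g|^2e^{-\Phi}dA.
\end{equation}

\begin{proposition}\label{prop:approx}
For every $f\in\HH$ there are $f_n\in\HH_n$ with $\|f_n-f\|\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: The weight.} Since $\rho\to+\infty$ at $\pm\infty$, we can fix $R_1\ge R_0$ with
\[
 M:=\int_{-R_1}^{R_1}(\rho(u)-1)\,du\ge m_1+|\alpha|+3.
\]
Let $\tau$ be the signed measure $(\rho-1)\,du$ on $[-R_1,R_1]$. For large $n$ we have
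$\rho_n\ge\rho-1$ on this interval, and the rescaled measure $\nu_n$ is nonnegative outside it. So
$\Phi=2(\phi_n-U_\tau)$ is subharmonic on $\C$. The factor $e^{2U_\tau}$ is comparable to
$(1+|\zeta|)^{2M}$. Thus subtracting $\tau$ both removes the negative part of $\nu_n$ and produces
a polynomial weight.

\emph{Step 2: The polynomial.} We must show that $\dist(f,\HH_n)\to0$. By Proposition
\ref{prop:dense}, we may assume that $f=e^{-\phi}F$ satisfies \eqref{decay}. Then
\[
 \eta(R)^2:=\int_{|\zeta|>R-2}|F|^2e^{-2\phi}(1+|\zeta|)^{2M}dA\to0,\qquad\text{as }R\to\infty.
\]
Fix $R>3$, and take $\gamma_n$ from Lemma \ref{lem:gauge} for $D_{2R}$. Let $n$ be so large that
$T_n>2R$ and $|\phi_n-\phi-\Re\gamma_n|\le1$ on $D_{2R}$. From now on, constants are independent of
$R$ as well. Choose $\chi\in C_c^\infty(D_{2R})$ with $0\le\chi\le1$, $\chi=1$ on $D_R$, and
$|\bar\partial\chi|\le C$. By \eqref{Hormander}, the equation
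$\bar\partial v_n=Fe^{\gamma_n}\bar\partial\chi$ has a solution with
\begin{equation}\label{vn}
 \int_\C|v_n|^2e^{-2\phi_n}(1+|\zeta|)^{2M-4}dA\le C\eta(R)^2.
\end{equation}
The function $p_n=\chi Fe^{\gamma_n}-v_n$ is entire. For fixed $n$ we have
$\phi_n=n\log|\zeta|+\bigO(1)$ at infinity. As $M\ge2$, \eqref{vn} gives
$\int|p_n|^2(1+|\zeta|)^{-2n}dA<\infty$. So $p_n$ is a polynomial of degree less than $n$, and
$f_n=p_ne^{-Q_n}\in\HH_n$.

\emph{Step 3: The error.} If $|u|\le R-1$, then $v_n$ is analytic in $D(u,1)$. Lemma
\ref{lem:trace} with $q=v_n$, together with \eqref{vn}, gives
\[
 \bigl|f_n(u)-f(u)e^{\phi(u)+\gamma_n(u)-\phi_n(u)}\bigr|\le C\eta(R)(1+|u|)^{m_1+2-M}.
\]
If $|u|>R-1$, then $D(u,1)$ lies in $\{|\zeta|>R-2\}$. We use Lemma \ref{lem:trace} with $q=p_n$ and
estimate the two terms of $p_n$ separately. This gives
\[
 |f_n(u)|\le C\eta(R)(1+|u|)^{m_1+2-M}.
\]
By the choice of $M$, the function $(1+|u|)^{m_1+2-M}$ is in $L^2_\alpha$. Lemma \ref{lem:gauge}
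now yields
\[
 \limsup_{n\to\infty}\dist(f,\HH_n)\le C\eta(R)+\|f1_{\{|u|>R-1\}}\|.
\]
The right-hand side tends to zero as $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Let $v_n\to v$ in $\R$. The unit vectors $k_n(\cdot,v_n)/\sqrt{k_n(v_n,v_n)}$ take the values
$\sqrt{k_n(v_n,v_n)}$ at $v_n$. So Proposition \ref{prop:compact} shows that
$k_n(v_n,v_n)=\|k_n(\cdot,v_n)\|^2$ is bounded. By the same proposition, every subsequence of
$k_n(\cdot,v_n)$ has a further subsequence that converges, weakly and locally uniformly, to some
$k_*\in\HH$.

Given $f\in\HH$, take $f_n$ as in Proposition \ref{prop:approx}. By Proposition
\ref{prop:compact}, $f_n\to f$ locally uniformly as well. Along the subsequence,
\[
 f(v)=\lim f_n(v_n)=\lim\langle f_n,k_n(\cdot,v_n)\rangle=\langle f,k_*\rangle.
\]
Hence $k_*=k_{\rho,\alpha}(\cdot,v)$. It follows that $k_n(u_n,v_n)\to k_{\rho,\alpha}(u,v)$
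whenever $(u_n,v_n)\to(u,v)$. Since the limit is continuous, the convergence is locally uniform.
\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We have to construct signed equilibrium measures for $V/t$, where $t=n/N$, and to differentiate
their densities at $t=1$. For ordinary equilibrium measures, derivatives with respect to the mass
were studied by Buyarov and Rakhmanov \cite{BR}. We give a direct argument for the signed ones.

We recall the following from \cite[Chapter I]{ST}. Let $Q$ be continuous and satisfy
\eqref{growth}. For any prescribed positive mass there is a unique compactly supported positive
measure $\mu$ on $\R$ such that, for a suitable constant, $H=U_\mu+\text{const}$ satisfies $H\le Q$
on $\R$ with equality on $\supp\mu$. The function $H$ is continuous on $\C$. For Green functions
and the extended maximum principle we refer to \cite{Ra}.

Choose $\delta>0$ such that $\frac12a_\pm|x|^\kappa\le\psi_V(x)\le2a_\pm|x|^\kappa$ for
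$0\le\pm x\le4\delta$. Let $\lambda$ be Lebesgue measure on $[-\delta,\delta]$, and put
$Q=\frac12V+U_\lambda$. For $t>0$, let $\mu_t$ and $H_t$ be the measure and the function above for
the mass $t+2\delta$. By \eqref{EL}, $\mu_1=\mu_V+\lambda$. So $\supp\mu_1=S$, and $H_1=Q$ exactly
on $S^*$.

By the maximum principle in $\C\setminus\supp\mu_t$, $H_t$ is the largest subharmonic function on
$\C$ that is at most $Q$ on $\R$ and at most $(t+2\delta)\log|z|+\bigO(1)$ at infinity. Hence $H_t$
is nondecreasing and concave in $t$. Therefore
\[
 h_t=\frac{H_t-H_1}{t-1},\qquad t\ne1,
\]
is nonnegative and nonincreasing in $t$. It is continuous on $\C$, harmonic off $\R$, and equal to
$\log|z|+\bigO(1)$ at infinity. Let $h_>$ and $h_<$ be its limits as $t\downarrow1$ and
$t\uparrow1$. Then $h_>\le h_<$.

\begin{lemma}\label{lem:barrier}
If $\mu_1$ dominates a positive multiple of Lebesgue measure on $[x_0-2r,x_0+2r]$, then
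$h_t\le g_{[x_0-r,x_0+r]}$ for all $t\ne1$ close to $1$.
\end{lemma}

\begin{proof}
The average $\bar g=\frac1r\int_r^{2r}g_{[x_0-y,x_0+y]}\,dy$ satisfies
$0\le\bar g\le g_{[x_0-r,x_0+r]}$. Up to a constant, it is the potential of a probability measure
on $[x_0-2r,x_0+2r]$. The density of this measure at $x_0+x$ is
\[
 \frac1{\pi r}\int_{\max(r,|x|)}^{2r}\frac{dy}{\sqrt{y^2-x^2}},
\]
which is bounded. So $H_1-(1-t)\bar g$ is subharmonic for $t<1$ close to $1$. By the extremal
property it is at most $H_t$, that is, $h_t\le\bar g$. Monotonicity extends this to $t>1$.
\end{proof}

The lemma applies with $x_0=0$ and $r=2\delta$. Thus, for $t$ close to $1$,
\begin{equation}\label{htbound}
 0\le h_t\le g_{[-2\delta,2\delta]}.
\end{equation}
For $t<1$ we have $\supp\mu_t\subset S^*$, because $H_t\le H_1\le Q$. For $t>1$, \eqref{htbound}
gives
\begin{equation}\label{Et}
 \supp\mu_t\subset E_t:=\{x\in\R:\ Q(x)-H_1(x)\le(t-1)g_{[-2\delta,2\delta]}(x)\}.
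\end{equation}
The sets $E_t$ are compact by \eqref{growth}, and they decrease to $S^*$ as $t\downarrow1$.

\begin{lemma}\label{lem:green}
On $\C\setminus\R$ we have $h_>=g_{S^*}$ and $h_<\ge g_S$. Under the last condition of Theorem
{\rm\ref{thm:main}}, $h_<=g_S$ there.
\end{lemma}

\begin{proof}
Let $t>1$. Then $h_t$ vanishes on $S^*$ and is subharmonic off $S$. It is also nonnegative and
superharmonic off $E_t$. So $g_{E_t}\le h_t\le g_{S^*}$ by the maximum principle. Green functions
converge along decreasing families of compact sets, and hence $h_>=g_{S^*}$.

Let $t<1$. Then $h_t$ is nonnegative and superharmonic off $S$, so $h_t\ge g_S$. Also, $h_t$
vanishes on $\supp\mu_t$ and is subharmonic off this set. Being nonnegative, it is subharmonic on
$\C$. The same then holds for the decreasing limit $h_<$. Under the stated condition, Lemma
\ref{lem:barrier} shows that $h_<$ vanishes at all but finitely many points of $S$. The extended
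maximum principle gives $h_<\le g_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{htbound}, $h_t$ vanishes on $[-2\delta,2\delta]$, and so $H_t=Q$ there. The odd
reflections of $h_t|_{\C_+}$ are harmonic and uniformly bounded in $D_{2\delta}$. Up to a constant,
$h_t$ is the potential of $(\mu_t-\mu_1)/(t-1)$. On $[-\delta,\delta]$ this measure therefore has
the density
\[
 w_t(x)=\frac1\pi\,\partial_yh_t(x+iy)\big|_{y=0+},
\]
and $w_t$ and $w_t'$ are bounded there, uniformly in $t$. Bounded pointwise convergence of harmonic
functions implies convergence of their derivatives. So $w_t(0)$ has limits $w_>\le w_<$ as
$t\downarrow1$ and $t\uparrow1$, given by the same formula with $h_>$ and $h_<$. With $g_E$ in
place of $h_t$, the formula gives $w_E(0)$. The claims about $w_>$ and $w_<$ thus follow from Lemma
\ref{lem:green}.

We apply Theorem \ref{thm:general} along any sequence of pairs $(n,N)$ with increasing $n$, taking
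\[
 t=n/N,\qquad V_n=V/t,\qquad\nu_n=(\mu_t-\lambda)/t,\qquad\eps_n=c^{-1}n^{-1/(\kappa+1)}.
\]
The supports lie in a fixed interval, by \eqref{Et} and the inclusion before it. On bounded
intervals the $V_n$ are bounded in a H\"older norm. Condition (i) holds because
$H_t-U_\lambda\le\frac12V$, with equality on $\supp\mu_t\cup[-2\delta,2\delta]$. The measure
$\nu_n$ is nonnegative outside $(-\delta,\delta)$, and for $|u|<\delta/\eps_n$,
\[
 \rho_n(u)=N\eps_n\psi_V(\eps_nu)+(n-N)\eps_nw_t(\eps_nu).
\]
The last term is absent if $t=1$. We have $N\eps_n^{\kappa+1}\to c^{-\kappa-1}$ and
$(n-N)\eps_n\to L/c$. So by \eqref{zero}, $\rho_n$ converges locally uniformly to the profile
\eqref{mainprofile}, which is (ii). The first term of $\rho_n$ is comparable to $|u|^\kappa$ and
the second is bounded, which gives (iii). The limit \eqref{mainlimit} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

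We place half of the equilibrium measure on a Cantor set, and we let $V$ rise very steeply off
that set. Let $\sigma$ be the middle-third Cantor measure on $[2,3]$, with mass $\frac12$. Put
$\mu=\frac34x^21_{[-1,1]}dx+\sigma$ and $d(x)=\dist(x,\supp\mu)$. Define
\[
 V_0=2U_\mu+d,\qquad W=d+\frac1{\log(e+1/d)},\qquad V=V_0+W,
\]
with $W=0$ where $d=0$. An interval of length $r\le1$ has $\mu$-measure
$\bigO(r^{\log2/\log3})$, so $V_0$ is locally H\"older. The function $V$ is continuous, satisfies
\eqref{growth}, and is real analytic on $(-1,1)$. By \eqref{EL}, $\mu_V=\mu$.

The set of $x\notin[-1,1]$ with $d(x)\le e^{-\sqrt n}$ has Lebesgue measure
$\bigO(e^{-\sqrt n/3})$. Where $d>e^{-\sqrt n}$, we have $nW\ge d+\frac12\sqrt n$. Hence
\begin{equation}\label{small}
 \int_{\R\setminus[-1,1]}e^{-nW}dx=\bigO(e^{-\sqrt n/3}).
\end{equation}

We compare $V$ with a sequence of H\"older potentials. The balayage $\hat\sigma$ of $\sigma$ onto
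$[-1,1]$ has mass $\frac12$ and the positive density
\[
 \hat\sigma'(x)=\frac1{\pi\sqrt{1-x^2}}\int\frac{\sqrt{y^2-1}}{y-x}\,d\sigma(y),
\]
see \cite[Section II.4]{ST}. For a suitable constant, $b=U_{\hat\sigma}-U_\sigma+\text{const}$
vanishes on $[-1,1]$. This function is bounded and locally H\"older. Theorem \ref{thm:general}
applies with $\alpha=0$, $\delta=\frac12$, $A=3$, $\eps_n=n^{-1/3}$, and
\[
 V_n=V_0+2n^{-2/3}b,\qquad\nu_n=\mu+n^{-2/3}(\hat\sigma-\sigma).
\]
The profile is $\rho_1=\rho_0+\hat\sigma'(0)$, where $\rho_0(u)=\frac34u^2$.

Let $\deg p\le n-1$. By \eqref{BW}, $\sup_\R|p|^2e^{-nV_n}\le n^C\int|p|^2e^{-nV_n}dx$. We have
$V=V_n$ on $[-1,1]$, and $e^{-nV}\le e^{Cn^{1/3}}e^{-nW}e^{-nV_n}$ everywhere. So \eqref{small}
gives
\[
 \int|p|^2e^{-nV}dx\le(1+o(1))\int|p|^2e^{-nV_n}dx,
\]
uniformly in $p$. Now $K_{n,n}(x,x)$ is the supremum over $p$ of
$|p(x)|^2e^{-nV(x)}/\int|p|^2e^{-nV}dx$, and the same formula holds for $V_n$. It follows that
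\[
 \liminf_{n\to\infty}n^{-1/3}K_{n,n}(n^{-1/3}u,n^{-1/3}u)\ge k_{\rho_1,0}(u,u).
\]
By \eqref{perp} and Theorem \ref{thm:space}(1), $\HH_{\rho_0,0}$ is a proper closed subspace of
$\HH_{\rho_1,0}$. A unit vector $f$ in its orthogonal complement has isolated zeros, and
$k_{\rho_1,0}(u,u)\ge k_{\rho_0,0}(u,u)+|f(u)|^2$. So the lower limit above exceeds
$K^{\rho_0,0}(u,u)$ for all $u$ outside a discrete set. Thus \eqref{mainlimit} fails with $c=1$
and $L=0$. \qed

\end{document}
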